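\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Kerdock and Preparata codes without Galois rings]
{The Cyclic Construction of Kerdock and Preparata Codes without Galois Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 94B05, 94B15, 94B60}

\begin{abstract}
A short proof is given that the Kerdock code and a code with the weights of
the Preparata code are the binary images of two dual extended cyclic codes
over $\ZZ_4$. It rests on one addition rule for codewords, checked in the
field of order $2^m$. This rule yields the linearity, the generator
polynomials, and both minimal distances. No use is made of Galois rings, the
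classification of quadratic forms, or the MacWilliams identities.
\end{abstract}
\maketitle

\section{Introduction}

The nonlinear binary codes of Kerdock \cite{Ke72} and Preparata \cite{Pr68}
have weight distributions that behave like those of a linear code and its
dual. Calderbank, Hammons, Kumar, Sloane, and Sol\'e
\cite[Theorems 5 and 6]{CHKSS} accounted for this by exhibiting two dual
extended cyclic codes over $\ZZ_4$. The binary image of the first is the
Kerdock code, and that of the second has the parameters and weight enumerator
of the Preparata code. A quaternary description of the Kerdock code had been
found earlier by Nechaev \cite{Ne89}. We reprove both theorems in full; they
are Theorems \ref{cyc}, \ref{ker}, and \ref{pre} below.

The original proof, detailed in \cite{HKCSS}, starts from the cyclic codes.
One constructs a Galois ring, its Teichm\"uller representatives, its Frobenius
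automorphism, and its trace. The codewords are then written as traces, and
their binary digits are computed. The Preparata weights are reached through
the Kerdock weights, the MacWilliams identity over $\ZZ_4$, and the formal
duality of the two classical codes \cite[Chapter 15]{MS77}.

Later treatments use the $\ZZ_4$-valued quadratic forms of Brown \cite{Br72}.
These were applied to Kerdock codes by Calderbank, Cameron, Kantor, and Seidel
\cite{CCKS}, whose work is the closest to ours (see also \cite{Sc09}). Can,
Rengaswamy, Calderbank, and Pfister \cite{CRCP} simplify the calculation of
the Kerdock weights in this setting by means of stabilizer states. Their code
is defined by symmetric matrices, however, and of the cyclic construction they
say that ``this description requires Galois rings'' \cite[\S IV]{CRCP}.

We show that it can do without them if the original argument is run backwards.
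The formula for the digits of the ring trace \cite{BHK92, HKCSS} is taken as a
\emph{definition}. The resulting words are visibly mapped onto the Kerdock
code, and addition with carry shows that they form a group. The generator
polynomial is then identified by comparing the indices of two ideals. The same
addition rule gives both minimal distances, and a packing count replaces the
calculation of the Preparata weights.

What we offer as new is this arrangement, and in particular the proof of
Theorem~\ref{cyc}. The other ingredients are known. The addition rule is that
of Witt vectors of length two. Evaluating the square of a Gauss sum is a
standard device, related to Brown's invariant. The exclusion of words of
weight 4 is the field version of a familiar calculation with Teichm\"uller
representatives \cite{HKCSS, Ma26}. The packing count, which we include, is
due to Semakov, Zinoviev, and Zaitsev \cite{SZZ71} (see also \cite{GS72}).

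Only two things are quoted about the classical codes, and only in order to
compare ours with them: the definition of the Kerdock code, and the length,
size, and minimal distance of Preparata's code. Our terminology follows
\cite{MS77}.

\section{An addition rule over $\ZZ_4$}

Write $j\in\ZZ_4$ as $\alpha(j)+2\beta(j)$ with binary digits $\alpha(j)$,
$\beta(j)$. The \emph{binary image} of a quaternary word $c$ is
\[
\phi(c)=(\beta(c),\ \alpha(c)+\beta(c)).
\]
The symbols $0,1,2,3$ have images $00,01,11,10$ and \emph{Lee weights}
$0,1,2,1$. Thus $\wt(j)=1-\re i^j$, where $i=\sqrt{-1}$, and the Hamming
distance from $\phi(c)$ to $\phi(c')$ is the Lee weight of $c-c'$. In
particular the image of a linear code, meaning a subgroup $D$ of $\ZZ_4^q$, is
distance invariant. The dual $D^\perp$ is taken with respect to the usual
inner product mod~4. As in any finite abelian group, $|D||D^\perp|=4^q$ and
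$D^{\perp\perp}=D$.

Let $m\ge2$, $q=2^m$, and let $F$ be the field of order $q$. For $x\in F$ put
\[
\tr(x)=\sum_{0\le j<m}x^{2^j},\qquad
Q(x)=\sum_{0\le j<l<m}x^{2^j}x^{2^l}.
\]
Both are fixed by squaring, so they lie in $\ZZ_2$. Recall that
$\tr(x^2)=\tr(x)$ and that each linear map $F\to\ZZ_2$ is $\tr(bx)$ for
exactly one $b$. The same is therefore true with $\tr(bx^2)$ in place of
$\tr(bx)$. Let
\[
T(x)=\tr(x)+2Q(x)
\]
be the element of $\ZZ_4$ with digits $\tr(x)$ and $Q(x)$. For $a,b\in F$
define quaternary words, with coordinates indexed by $F$, by
\[
[a,b]=\bigl(T(ax)+2\tr(bx^2)\bigr)_{x\in F},\qquad [a]=[a,0].
\]
These $q^2$ words vanish at $x=0$. They are distinct, since the reduction of
$[a,b]$ mod~2 determines $a$, after which the word determines $b$.

\begin{theo}\label{add}
For all $x,y,a,b,a',b'\in F$,
\begin{align}
T(x)+T(y)&=T(x+y)+2\tr(xy),\label{eT}\\
[a,b]+[a',b']&=[a+a',\ b+b'+aa'].\label{eW}
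\end{align}
\end{theo}

\begin{proof}
Expanding $Q(x+y)$ gives
\[
Q(x+y)+Q(x)+Q(y)=\sum_{j\ne l}x^{2^j}y^{2^l}=\tr(x)\tr(y)+\tr(xy).
\]
Now add $T(x)$ and $T(y)$ in base 2. The low digit is $\tr(x+y)$. The high
digit, including the carry, is $Q(x)+Q(y)+\tr(x)\tr(y)=Q(x+y)+\tr(xy)$. This
proves \eqref{eT}, and \eqref{eW} follows on applying it to $ax$ and $a'x$.
\end{proof}

So the words $[a,b]$ form a group $M$ of order $4^m$. It is generated by the
words $[a]$, because $[a]+2[b]=[a,b^2]$. Adjoining the all-ones word $\one$,
we get a linear code
\[
E=\{[a,b]+\eps\one : a,b\in F,\ \eps\in\ZZ_4\},\qquad |E|=4^{m+1}.
\]
For any word $c$, the inner product $c\cdot[a]=\sum_x c_xT(ax)$ is the entry
of $\sum_x c_x[x]$ in position $a$. Hence
\begin{equation}\label{eD}
c\in E^\perp\iff \sum_{x\in F}c_x=0\ \text{ and }\ \sum_{x\in F}c_x[x]=0 .
\end{equation}

\section{Cyclic, Kerdock and Preparata codes}

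Let $n=q-1$, and let $h_2\in\ZZ_2[X]$ be a primitive polynomial of degree $m$
with root $\theta\in F$. As in \cite{CHKSS}, let $h\in\ZZ_4[X]$ be the monic
divisor of $X^n-1$ that reduces to $h_2$ mod~2. (The next proof constructs
one. There is only one: if $h'$ is another, then $(X^n-1)/h$ is prime to $h_2$
mod~2, as $n$ is odd, so it is a unit modulo $h'$, and $h'$ divides $h$.)
Since $h(1)$ is odd, $(X^n-1)/((X-1)h)$ is a polynomial. Let $g$ be its
reciprocal.

A cyclic code is an ideal of $\ZZ_4[X]/(X^n-1)$. It is \emph{extended} by
replacing each of its elements $f=\sum_{t=0}^{n-1}f_tX^t$ by the word $\hat f$
that has $f_t$ in position $\theta^t$ and the parity check $-f(1)$ in
position~$0$.

\begin{theo}\label{cyc}
For every $m\ge2$, the extended cyclic code $D$ with generator $g$ equals $E$,
and so has length $2^m$ and $4^{m+1}$ words. The extended cyclic code with
generator $h$ is $D^\perp$.
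\end{theo}

\begin{proof}
Map $\ZZ_4[X]$ additively onto $M$ by
\[
\lambda\Bigl(\sum f_tX^t\Bigr)=\sum f_t[\theta^t].
\]
The word $\lambda(Xf)$ is obtained from $\lambda(f)$ by substituting
$\theta x$ for $x$. So the kernel $I$ is an ideal. It has index $4^m$ and
contains $X^n-1$.

Regard $h_2$ as a polynomial over $\ZZ_4$ with coefficients $0$ and $1$. Since
$h_2(\theta)=0$, rule \eqref{eW} gives $\lambda(h_2)=[0,b]$ for some $b$.
Write $b=r(\theta)^2$, where $r$ has coefficients $0$ and $1$ and degree less
than $m$. Then $\lambda(2r)=[0,b]$ too, and so $h_2+2r\in I$. This polynomial
is monic of degree $m$, so the ideal it generates has index $4^m$ and must be
all of $I$. It therefore divides $X^n-1$, that is, $h_2+2r=h$. Thus $I=(h)$,
and \eqref{eD} says that $E^\perp$ is the extended cyclic code with generator
$h$.

Now work modulo $X^n-1$. If $f$ is a multiple of $h$ and $p$ is a multiple of
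$g$, then $f(X)p(X^{-1})$ is a multiple of $J=1+X+\dots+X^{n-1}$. As $XJ=J$,
it equals $\kappa J$ for some $\kappa\in\ZZ_4$. Taking its constant term and
its value at $X=1$, we find
\[
\hat f\cdot\hat p=\sum f_tp_t+f(1)p(1)=\kappa+n\kappa=0 .
\]
Hence $D\subseteq E^{\perp\perp}=E$. Finally $g$ has degree $n-m-1$ and
leading coefficient $\pm1$, so it has $4^{m+1}$ multiples of degree less than
$n$, and $D=E$.
\end{proof}

From now on $m\ge3$ is odd. Binary words of length $2q$ are regarded as
functions of $(x,z)\in F\times\ZZ_2$, with $z=0$ on the left half and $z=1$ on
the right. The \emph{Kerdock code} \cite[pp.~457--458]{MS77} consists of the
functions
\begin{equation}\label{eK}
\sum_{j=1}^{(m-1)/2}\tr\bigl((ax)^{1+2^j}\bigr)+z\tr(ax)+\ell(x,z),
\qquad a\in F,\quad \ell\ \text{affine over }\ZZ_2 .
\end{equation}
The sum over $j$ is $Q(ax)$, because each pair of distinct residues mod $m$ is
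uniquely of the form $\{l,l+j\}$ with $1\le j\le(m-1)/2$.

\begin{theo}\label{ker}
$K=\phi(D)$ is the Kerdock code. Its length is $2^{m+1}$, its size is
$2^{2m+2}$, and its minimal distance is $2^m-2^{(m-1)/2}$.
\end{theo}

\begin{proof}
Let $c=[a,b]+\eps\one$, where $\eps=\eps_0+2\eps_1$ in base 2. The value of
$\phi(c)$ at $(x,z)$ is
\[
\beta(c_x)+z\alpha(c_x)
=Q(ax)+z\tr(ax)+\bigl\{\tr(bx^2)+\eps_0\tr(ax)+\eps_0z+\eps_1\bigr\}.
\]
For fixed $a$, the expression in braces runs through all affine functions as
$b$ and $\eps$ vary. So $K$ is the code \eqref{eK}.

If $a=0$, then $\phi(c)$ is affine and has weight $0$, $q$, or $2q$. Suppose
$a\ne0$. The weight is $q-\re S$, where $S=\sum_x i^{c_x}$. By \eqref{eT},
\[
c_x+c_{x+y}=c_y+\eps+2\tr\bigl(a^2x(x+y)\bigr)
=c_y+\eps+2\tr\bigl(ax(1+ay)\bigr),
\]
and so
\[
S^2=\sum_y i^{c_y+\eps}\sum_x(-1)^{\tr(ax(1+ay))}=q\,i^{c_{1/a}+\eps}.
\]
The last exponent is odd, since $\tr(1)=1$. Thus $S^2=\pm iq$ and
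$\re S=\pm\sqrt{q/2}$. Both signs occur, because adding $2$ to $\eps$ negates
$S$.
\end{proof}

Put $N=2q$, a power of 4. Preparata's code \cite{Pr68} has length $N-1$ and
minimal distance 5, and consists of $2^N/N^2$ words, one of them zero. By the
\emph{Preparata code} we mean its extension by a parity check. This is one of
the codes covered by the next theorem.

\begin{theo}[\cite{SZZ71}]\label{pack}
Let $C$ be a binary code of length $N$ and minimal distance at least $6$,
consisting of $2^N/N^2$ words of even weight, one of them zero. Then the
weight distribution of $C$ depends only on $N$, and $C$ has words of
weight~$6$.
\end{theo}

\begin{proof}
Let $\rho=(N-1)/3=\lfloor N/3\rfloor$. For a vector $v$ of odd weight, let
$B_j(v)$ be the number of codewords at distance $j$ from $v$. If $B_1(v)>0$,
then $B_1(v)=1$ and $B_3(v)=0$. In any case the codewords at distance 3 differ
from $v$ in disjoint triples of coordinates. Hence
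\begin{equation}\label{eP}
\rho B_1(v)+B_3(v)\le\rho .
\end{equation}
The sum of the left side over all $2^{N-1}$ vectors of odd weight is
\[
|C|\Bigl(\rho N+\binom N3\Bigr)=|C|\,\frac{\rho N^2}{2}=2^{N-1}\rho ,
\]
so \eqref{eP} is always an equality.

Let $A_j$ be the number of codewords of weight $j$, and sum this equality over
the vectors of a given odd weight $w\le N-3$. The contribution of a codeword
depends only on its weight. We obtain a linear equation for
$A_0,A_2,\dots,A_{w+3}$, depending only on $N$ and $w$, in which $A_{w+3}$ has
coefficient $\binom{w+3}{3}\ne0$. Starting from $A_0=1$ and $A_2=0$, these
equations determine every $A_j$. Lastly, if $v$ has weight 3, then $B_1(v)=0$
and $B_3(v)=\rho>1$. So some nonzero codeword is at distance 3 from $v$, and
it has weight~6.
\end{proof}

\begin{theo}\label{pre}
$P=\phi(D^\perp)$ is a code of length $2^{m+1}$, size $2^{2^{m+1}-2m-2}$, and
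minimal distance $6$. Its weight enumerator is that of the Preparata code.
\end{theo}

\begin{proof}
The size is $4^q/4^{m+1}=2^N/N^2$. All weights are even, since
$\wt(c)\equiv\sum c_x\pmod 2$. By Theorem~\ref{pack} it suffices to show that
a word $c\in D^\perp$ of Lee weight at most 4 is zero.

Write $c$ as a sum of exactly four signed unit vectors $\pm e_x$, allowing
repetitions and padding with $e_0-e_0$ if necessary. The signs add up to $0$
mod~4, so after replacing $c$ by $-c$ if need be,
$c=e_x+e_y\pm(e_u+e_v)$. By \eqref{eD} and \eqref{eW},
\[
[x+y,\ xy]\pm[u+v,\ uv]=0 .
\]
In particular $x+y=u+v$. Call this element $s$, and write $u=x+t$, $v=y+t$, so
that $xy+uv=st+t^2$.

With the minus sign, $st+t^2=0$. Then $t=0$ or $t=s$, so $u,v$ are $x,y$ in
some order, and $c=0$.

With the plus sign, $s^2+st+t^2=0$ by \eqref{eW}. Then $s^3=t^3$, and $s=t$
because $3\nmid q-1$. The equation now gives $s=t=0$, so $c=4e_x=0$.
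\end{proof}

\begin{rem}
The formal duality of $K$ and $P$ has not been used. It follows from
Theorem~\ref{cyc} by the standard argument. For $d\in\ZZ_4$ one checks that
\[
\sum_{j\in\ZZ_4}i^{jd}X^{2-\wt(j)}Y^{\wt(j)}=(X+Y)^{2-\wt(d)}(X-Y)^{\wt(d)}.
\]
Multiply these identities over the entries $d$ of a word of $D$, and average
over $D$. Only the words of $D^\perp$ survive on the left, so the Hamming
weight enumerators satisfy $W_P(X,Y)=|K|^{-1}W_K(X+Y,X-Y)$. By
Theorem~\ref{pre}, the formal duality of the classical Kerdock and Preparata
codes is a corollary.
\end{rem}

The proof of Theorem~\ref{cyc} also computes $h$. If $m=5$ and
$h_2=X^5+X^2+1$, then
\[
\lambda(h_2)=[\theta^5]+[\theta^2]+[1]=[0,\ \theta^7+\theta^5+\theta^2]
=[0,\ (\theta^2+\theta+1)^2].
\]
So $r=X^2+X+1$ and $h=X^5+3X^2+2X+3$, which is the polynomial listed in
\cite{CHKSS}.

If $m=3$ and $h_2=X^3+X^2+1$, the same calculation gives $h=X^3+3X^2+2X+3$,
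and then $g=-h$. So $D=D^\perp$ and $K=P$. Here $D$ is the octacode, and its
image, the Kerdock code of length 16, is the Nordstrom-Robinson code, as was
found in \cite{FST93}.

\end{document}
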